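\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\title[Asymptotically Maximal Configurations]{Enumeration of Real Curves of Any Degree and Asymptotically Maximal Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

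\begin{document}

\begin{abstract}
Consider the rational curves of degree $d$ meeting a fixed number of linear subspaces of $\CP^n$. For every $d$ and almost all choices of codimensions, we construct generic real subspaces for which the proportion of real curves tends to $1$ as $n$ tends to infinity. We prove a similar result for curves of any genus and for varieties of any dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Rational curves of degree $d$ in $\CP^n$ depend on $(n+1)d+n-3$ parameters, and those which meet a given linear subspace of codimension $l\ge 2$ form a family of codimension $l-1$. Let $\omega=\{L_1,\dots,L_\gamma\}$ be a generic configuration of linear subspaces whose codimensions $l_j\ge 2$ satisfy
\begin{equation}\label{RR}
\sum_{j=1}^\gamma (l_j-1)=(n+1)d+n-3 .
\end{equation}
Then finitely many rational curves of degree $d$ meet all the $L_j$. Their number is the Gromov--Witten invariant $N_{d,n}(l_1,\dots,l_\gamma)$.

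When the $L_j$ are real, we write $N^\R_{d,n}(l_1,\dots,l_\gamma,\omega)$ for the number of these curves which are real. It varies with $\omega$, and the problem is called \emph{maximal} if it equals $N_{d,n}(l_1,\dots,l_\gamma)$ for some $\omega$. Fulton \cite[\S7.2]{F1} asked how many solutions of an enumerative problem can be real, and Sottile \cite{S2} singled out the case of rational curves of degree greater than one. Maximality has been established in the following cases:
\begin{itemize}
\item $d=1$, by Sottile \cite{S1};
\item $d=2$, by Brugall\'e and Puignau \cite{BP}, after the case $n=3$ had been treated by Brugall\'e and Mikhalkin \cite{BM};
\item $d=3$ and $n=2$, see \cite{DK}.
\end{itemize}
We know of no published result of this kind for arbitrary degree, apart from problems with a single solution. The proofs for lines and conics degenerate $\omega$ in such a way that each limit solution has multiplicity one. From degree $3$ on, the floor decompositions used in \cite{BM,BP} have edges of weight greater than one, and this argument breaks down.

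\vspace{1ex}
Our main result is that, in every degree, maximality holds asymptotically when $n$ is large. It follows from Propositions \ref{complex} and \ref{assembly} together with the results of section \ref{small}.

\begin{thm}\label{main}
Let $d\ge 1$, $\gamma\ge d+3$, $\eps>0$ and $\theta\in[0,1]$. There is an integer $n_0$ with the following property. Suppose that $n\ge n_0$, that $l_1\ge\dots\ge l_\gamma\ge 2$ satisfy \eqref{RR}, and that
$$l_1\le (1-\eps)n,\qquad l_{d+3}\ge \eps n .$$
Then there is a generic configuration $\omega$ of real linear subspaces of $\CP^n$, with $\codim L_j=l_j$, such that
$$\left|\frac{N^\R_{d,n}(l_1,\dots,l_\gamma,\omega)}{N_{d,n}(l_1,\dots,l_\gamma)}-\theta\right|\le\eps .$$
In particular, a proportion at least $1-\eps$ of the complex solutions can be real.
\end{thm}

For fixed $d$ and $\gamma$ and large $n$, the two inequalities exclude a proportion $O(\eps)$ of the tuples $(l_j)\in[2,n]^\gamma$ satisfying \eqref{RR}. In this sense the theorem covers almost all problems with $\gamma$ constraints. When all the $l_j$ are proportional to $n$, the number of solutions has order $n^{\gamma-3}$, whereas $\omega$ depends on $O(n^2)$ parameters. So, for $\gamma\ge 6$, there are far too few parameters to prescribe the solutions one by one. An example is the enumeration of twisted cubics in $\CP^{2m-1}$ meeting four subspaces of codimension $m$ and four of codimension $m+1$, where the number of solutions has order $m^5$.

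The method makes little use of rational curves. Let $\HH$ be an irreducible locally closed subvariety of the Hilbert scheme of $\CP^r$, invariant under $PGL_{r+1}(\C)$ and under complex conjugation. Assume that its members are reduced, irreducible, of positive dimension, and span $\CP^r$. By an \emph{$\HH$-variety} in $\CP^n$ we mean the image of a member of $\HH$ under a linear embedding. We say that \emph{$\gamma$ points suffice} for $\HH$ if $\gamma\ge r+3$ and if a general member of $\HH$ is the only member containing $\gamma$ general points of it. This is so whenever $\gamma\ge r+3$ and $\gamma>\dim\HH$, since each new point lowers the dimension of the set of other members through the chosen points.

\begin{thm}\label{general}
Suppose that $\gamma$ points suffice for $\HH$. Let $Z_0$ be a real member of $\HH$ which is a smooth point of $\HH$ and has a smooth real point. Let $\mathcal U$ be a neighborhood of $Z_0$ in $\R\HH$, and let $\eps>0$. If $n$ is large enough, if $\eps n\le l_j\le(1-\eps)n$ for all $j$, and if
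$$\sum_{j=1}^\gamma(l_j-\dim Z_0)=\dim\HH+(r+1)(n-r),$$
then there are generic real subspaces $L_j\subset\CP^n$ of codimension $l_j$ with the following property. Among the $\HH$-varieties meeting all the $L_j$, a proportion at least $1-\eps$ are images of members of $\mathcal U$ under real linear embeddings.
\end{thm}

\begin{coro}\label{genus}
Let $g\ge1$, $d\ge 2g+1$, $\gamma>d^2$ and $\eps>0$. Suppose that $n$ is large enough, that $\eps n\le l_j\le(1-\eps)n$, and that $\sum(l_j-1)=(n+1)d+(n-3)(1-g)$. Then there are generic real subspaces of codimensions $l_j$ such that a proportion at least $1-\eps$ of the smooth curves of degree $d$ and genus $g$ meeting them are real, with $g+1$ real components.
\end{coro}

These results are asymptotic, and they do not decide whether \emph{all} solutions can be real when $d\ge3$. They also say nothing about a fixed $n$, nor about problems where all the constraints are points or all have codimension $2$. We give no estimate for $n_0$.

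\vspace{1ex}
To prove the theorems, we view a solution as a configuration of $\gamma$ points at which a large matrix drops rank. Special choices of $\omega$ reduce the problem to intersecting determinantal hypersurfaces. We show that such a hypersurface can be made to meet a given curve in prescribed real points, with almost no other intersection points and at a negligible cost in the size of the matrix. Several ingredients have classical sources. Our determinants are instances of Schofield's semi-invariants of quivers \cite{Scho}. We turn functions into determinants by adapting the realization of transfer functions in control theory \cite{Kal} and Valiant's proof of the universality of the determinant \cite{Val}. Our interpolation step is an elementary approximate form of Scheiderer's theorem on totally real divisors \cite{Sche}. For rational curves, the compactifications we use are the quotients studied by Giansiracusa \cite{Gia}.

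\vspace{1ex}
Lower bounds valid for all configurations are the subject of Welschinger's theory \cite{Wel}. In the plane, they give the logarithmic growth of the complex count as $d\to\infty$ \cite{IKS}. In $\CP^3$ there are problems with no real solution for some configurations \cite{Kol}. The case $\theta=0$ of Theorem \ref{main} shows that, in its range, any lower bound is negligible compared with the complex count.

Maximality is known for several other kinds of problems: Schubert problems on Grassmannians \cite{Vak,MTV}, parameterized rational curves in Grassmannians with simple conditions at fixed points of the source \cite{S3}, some problems with tangency conditions \cite{RTV,Ber}, and lines on quintic threefolds \cite{Bra}.

\vspace{1ex}
Section \ref{systems} translates the enumerative problems into linear algebra and estimates the number of complex solutions. Section \ref{realization} explains how to realize functions by determinants. The real configurations are constructed in section \ref{proof}.

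\section{Systems of linear conditions}\label{systems}

Throughout the text, \emph{general} means outside a proper Zariski closed subset. Note that general real points are dense in a real affine space.

\subsection{Configurations of points}
Let $E=\C^e$ with $e\ge2$, let $G=PGL(E)$, and let $\gamma\ge e+2$. We denote by $\M_\gamma$ the quotient by $G$ of the set of $\gamma$-tuples of points of $P(E)$ in linearly general position. We always represent $x\in\M_\gamma$ by the unique vectors $x_1,\dots,x_\gamma$ such that $x_1,\dots,x_e$ is the standard basis and
$$x_{e+1}=(1,\dots,1),\qquad x_j=(1,z_{2j},\dots,z_{ej})\quad\text{for } j\ge e+2 .$$
Thus $\M_\gamma$ is an open subset of the affine space with coordinates $z_{ij}$.

We fix a smooth irreducible locally closed subvariety $X\subset\M_\gamma$ of dimension $k\ge1$, defined over $\R$ and with $\R X\ne\emptyset$. On such a variety, every non-empty open subset of the real part is Zariski dense.

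\begin{exa}\label{rnc}
Let $e=d+1$, and let $X_\gamma\subset\M_\gamma$ be the set of configurations lying on a rational normal curve. Projection from $d-1$ of the points maps this curve isomorphically to a line. So the cross-ratio on the curve of any four of the points is the restriction of a regular function on $\M_\gamma$. Hence $X_\gamma$ is an embedded copy of the moduli space $M_{0,\gamma}$, and $k=\gamma-3$.
\end{exa}

\subsection{Systems and their solutions}

\begin{defn}
A type is a vector $\tau=(\nu;l_1,\dots,l_\gamma)$ of non-negative integers. Its index is $\ind\tau=\sum l_j-e\nu$, and $\tau$ is balanced if $\ind\tau=0$. A system $M$ of type $\tau$ consists of the space $V=\C^\nu$ and of linear maps $\pi_j:V\to\C^{l_j}$. The coordinates of $\pi_j$ are called the rows of $M$ at the mark $j$.
\end{defn}

Systems of type $\tau$ form an affine space $\mathcal S_\tau$, and types add under direct sums. For vectors $x_1,\dots,x_\gamma\in E$, we put
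$$A_M(x):\Hom(E,V)\longrightarrow\bigoplus_j\C^{l_j},\qquad \phi\longmapsto\big(\pi_j\phi(x_j)\big)_j .$$
If $\tau$ is balanced, we put $\Delta_M(x)=\det A_M(x)$. This determinant is linear in each row of $M$.

If $\ind\tau=k-1$, a \emph{solution} of $M$ is a point $(x,[\phi])$ of $X\times P(\Hom(E,V))$ such that $A_M(x)\phi=0$. There are as many equations as the dimension of this variety. A solution is \emph{non-degenerate} if their differentials are independent there.

\begin{defn}
A point $x\in P(E)^\gamma$ is $\tau$-stable if $\sum_{x_j\in E'}l_j<\nu\dim E'$ for every subspace $0\ne E'\subsetneq E$.
\end{defn}

If $l_j<\nu$ for all $j$, then every tuple in linearly general position is $\tau$-stable.

\begin{lem}\label{dimension}
Let $x$ be $\tau$-stable, and let $\Sigma_x$ be the set of pairs $(M,[\phi])$ with $M\in\mathcal S_\tau$ and $A_M(x)\phi=0$. The subset $\Sigma_x^\circ$ where no $\phi(x_j)$ vanishes is cut out transversally and is irreducible of dimension $\dim\mathcal S_\tau-1-\ind\tau$. Its complement in $\Sigma_x$ has smaller dimension.
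\end{lem}
\begin{proof}
If no $\phi(x_j)$ vanishes, then $\phi$ imposes $\sum l_j$ independent linear conditions on $M$. This gives the first assertion. Otherwise, let $E'\ne E$ be the span of the $x_j$ killed by $\phi$. There are finitely many possibilities for $E'$. Fixing it lowers the number of parameters for $\phi$ by $\nu\dim E'$, and lowers the number of conditions on $M$ by the smaller number $\sum_{x_j\in E'}l_j$.
\end{proof}

\begin{lem}\label{persist}
Suppose that $\ind\tau=k-1$ and $l_j<\nu$ for all $j$. A general system of type $\tau$ has a finite constant number $N_X(\tau)$ of solutions. They are non-degenerate, and lie in any prescribed dense Zariski open subset of $\Sigma^\circ=\bigsqcup_{x\in X}\Sigma^\circ_x$.

The non-degenerate solutions of an arbitrary system of type $\tau$ deform to solutions of every nearby system. If both systems are real, then real solutions stay real and non-real solutions stay non-real.
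\end{lem}
\begin{proof}
By Lemma \ref{dimension}, the variety $\Sigma^\circ$ is cut out transversally and is irreducible of dimension $\dim\mathcal S_\tau$, and the rest of the incidence variety has smaller dimension. The first part follows from generic smoothness. The second part is the implicit function theorem.
\end{proof}

\begin{lem}\label{curves}
Let $X=X_\gamma$ and $n\ge d$. Let $\tau=(n+1;l_1,\dots,l_\gamma)$, where $2\le l_j\le n$ and \eqref{RR} holds. The solutions of a general system of type $\tau$ correspond bijectively to the rational curves of degree $d$ meeting all the subspaces $L_j=P(\ker\pi_j)$. For a real system, this bijection commutes with conjugation.
\end{lem}
\begin{proof}
Equality \eqref{RR} says that $\ind\tau=\gamma-4$. The pairs $(x,[\phi])$ with $\phi$ injective parameterize the $\gamma$-pointed rational normal curves of degree $d$ in $\CP^n$. These form a dense open subset of the irreducible space of all $\gamma$-pointed rational curves of degree $d$. By Kleiman's theorem on general translates \cite{Kle} and by Lemma \ref{persist}, the solutions of both problems lie in this open subset. Finally, a general subspace of codimension at least $2$ through a point of a curve meets it nowhere else. So, by Lemma \ref{persist} again, the curve determines its marked points.
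\end{proof}

\begin{exa}
Let $S\subset\{1,\dots,\gamma\}$ have $e$ elements. The \emph{elementary system} $T_S$ has $V=\C$, the single row $\mathrm{id}_\C$ at each mark of $S$, and no other row. It is balanced, and its determinant $\det(x_j)_{j\in S}$ vanishes nowhere on $\M_\gamma$.
\end{exa}

Let $\K$ be the cone of real vectors $(\nu;l_1,\dots,l_\gamma)$ with $\sum l_j=e\nu$ and $0\le l_j\le\nu$. Its interior is taken inside the hyperplane $\sum l_j=e\nu$. We write $\tau\preceq\tau'$ if $\tau'-\tau\in\K$.

\begin{lem}\label{pad}
Every integer point of $\K$ is the type of a direct sum of elementary systems. Consequently, if $\tau\preceq\tau'$, every system of type $\tau$ can be enlarged to one of type $\tau'$ without changing its solutions, their non-degeneracy or their reality. In particular $N_X(\tau)\le N_X(\tau')$.
\end{lem}
\begin{proof}
Fill an array of height $\nu$ and width $e$, column after column, with $l_1$ entries $1$, then $l_2$ entries $2$, and so on. Since $l_j\le\nu$, each horizontal line of the array is a set $S$ of $e$ distinct marks. Take the sum of the corresponding $T_S$. Adding it to a system adds an invertible diagonal block to $A_M(x)$. The last assertion follows from Lemma \ref{persist}.
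\end{proof}

\subsection{The number of complex solutions}
Let $U\subset P(E)^\gamma$ be an invariant open set containing the tuples in linearly general position. Suppose that $U$ is a principal $G$-bundle over a projective variety $Y$, and let $\overline X$ be the closure of $X$ in $Y$. Let $\ell_j$ be the tautological line bundle of the $j$th factor. Scalars act trivially on
$$\mathcal E=\Hom(E,\ell_1)\quad\text{and}\quad \mathcal L_j=\Hom(\ell_j,\ell_1),$$
so these bundles descend to $Y$. We define
$$c_\tau=c(\mathcal E)^{-\nu}\prod_j c(\mathcal L_j)^{l_j}.$$
Since $\mathcal L_1$ is trivial, this class does not depend on $l_1$.

\begin{lem}\label{porteous}
If $\ind\tau=k-1$ and all points of $U$ are $\tau$-stable, then $N_X(\tau)=\int_{\overline X}c_\tau$.
\end{lem}
\begin{proof}
A system gives a map $V\otimes\mathcal E\to\mathcal F=\bigoplus\mathcal L_j^{\oplus l_j}$, hence a section of $\mathcal F(1)$ on the bundle of lines $P(V\otimes\mathcal E)$ over $\overline X$. Since $\dim(\overline X\setminus X)<k$, Lemma \ref{dimension} shows that for a general system this section has no zero above $\overline X\setminus X$. So it has exactly $N_X(\tau)$ zeros, all simple. The push-forward to $\overline X$ of the top Chern class of $\mathcal F(1)$ is the part of degree $k$ of $c(\mathcal F)/c(V\otimes\mathcal E)$, see \cite[\S\S3.1--3.2]{F2}.
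\end{proof}

We call an integer point $\alpha=(\nu;l_1,\dots,l_\gamma)$ of the interior of $\K$ \emph{regular} if no sum of the $l_j$ over a non-empty proper subset of the marks is a multiple of $\nu$. The rays of regular types are dense in $\K$.

For the polarization $\mathcal O(l_1,\dots,l_\gamma)$ of $P(E)^\gamma$, stability in the sense of geometric invariant theory is $\alpha$-stability, and semistability is given by the corresponding weak inequalities \cite[Chapter 11]{Dol}. If $\alpha$ is regular, the two notions agree. The set $U_\alpha$ of $\alpha$-stable points then has a projective geometric quotient. The stabilizer of a point in $GL(E)$ is the group of units of an algebra, so it is connected. The finite stabilizers in $G$ are therefore trivial, and $U_\alpha$ is a principal bundle over its quotient.

The determinants of systems of type $\alpha$ are sections of the line bundle $D=\det\mathcal F\otimes(\det\mathcal E)^{-\nu}$. This bundle is ample, because it pulls back to the polarization. We put
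$$v=v(\alpha)=\int_{\overline X}c_1(D)^k>0,\qquad \kappa=(0;k-1,0,\dots,0).$$

\begin{prop}\label{complex}
If $\alpha$ is regular, then $N_X(t\alpha+\kappa)=v\,t^k/k!+O(t^{k-1})$ as the integer $t$ tends to infinity.
\end{prop}
\begin{proof}
For $t\ge k$, all points of $U_\alpha$ are $(t\alpha+\kappa)$-stable. Apply Lemma \ref{porteous}, and note that $c_{t\alpha+\kappa}=c_\alpha^{\,t}=(1+c_1(D)+\cdots)^t$.
\end{proof}

\section{Realization of functions by determinants}\label{realization}

In this section $\alpha$ is a regular type.

\subsection{General method}
Take a direct sum of $K$ balanced systems of type about $t\alpha/K$, and append $k-1$ rows. Each point of $X$ at which exactly $k$ of the $K$ determinants vanish gives a solution. We expect $\binom Kk v(t/K)^k$ such points. By Proposition \ref{complex}, this is nearly the full complex count when $K$ is large. So we look for $K$ determinantal hypersurfaces in $X$, any $k$ of which meet mostly in real points.

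We choose them one after the other. Those already chosen cut out finitely many curves, and the next one must meet these curves mostly in real points. For an arbitrary hypersurface of large degree this is a matter of interpolation. The difficulty is to obtain a determinant whose size is almost the least possible for the number of its zeros. We use the fact that a function on a curve is a combination of finitely many fixed functions, with coefficients depending only on one non-constant function $\lambda$. Only the powers of $\lambda$ then contribute significantly to the size.

\subsection{Transfer functions}

\begin{defn}
Let $M$ be a balanced system. An input at the mark $i$ is a vector $b\in\C^{l_i}\subset\bigoplus_j\C^{l_j}$. Where $\Delta_M(x)\ne0$, the response to $b$ is $\psi=A_M(x)^{-1}b$. An output is a linear form $\xi$ on $V$. The function $\xi(\psi(x_j))$ is the transfer function of $(M,b,\xi)$ from $i$ to $j$.
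\end{defn}

\begin{exa}\label{elementary}
Take $M=T_S$, the input $1$ at $i\in S$, and $\xi=\mathrm{id}_\C$. The response is the linear form giving the coefficient of $x_i$ in the basis $(x_h)_{h\in S}$. Let $S_0=\{1,\dots,e\}$ and $i\le e<j$, and write $z_{ij}$ for the $i$th coordinate of $x_j$. Then $T_{S_0}$ has transfer function $1$ from $i$ to $i$, and $z_{ij}$ from $i$ to $j$. For $S=S_0\cup\{j\}\setminus\{i\}$, the system $T_S$ has transfer function $1/z_{ij}$ from $j$ to $i$.
\end{exa}

Let $M$ be any system, and let $\xi$ be a linear form on its space $V$. Let $M'$ be a balanced system with an input $b'$ at the mark $j$ and response $\psi'$. We modify $M\oplus M'$ by replacing its $j$th map with
$$(\zeta,\zeta')\longmapsto\big(\pi_j\zeta,\ \pi'_j\zeta'-\xi(\zeta)b'\big),$$
and we say that $M'$ is \emph{driven} by $\xi$. The new matrix is block triangular, with diagonal blocks $A_M(x)$ and $A_{M'}(x)$. Where $\Delta_{M'}\neq0$, the second block of equations on $(\phi,\phi')$ reads
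\begin{equation}\label{drive}
\phi'=\xi(\phi(x_j))\,\psi' .
\end{equation}
A \emph{circuit} is a real system built from elementary systems by direct sums and by this operation. Its type lies in $\K$, and its determinant vanishes nowhere on $\M_\gamma$. Inputs and outputs of circuits are always taken real.

\begin{lem}\label{circuit}
Every real polynomial in the coordinates $z_{ij}$ is the transfer function from $1$ to $1$ of a circuit.
\end{lem}
\begin{proof}
Direct sums give linear combinations of transfer functions between the same marks. By \eqref{drive}, driving a circuit by the output of another one multiplies a transfer function from $i$ to $j$ by one from $j$ to $h$. So the transfer functions of circuits from $1$ to $1$ form an $\R$-algebra, which contains $1$. For $2\le i\le e$ and $j\ge e+2$, compose the systems of Example \ref{elementary} along
$$1\longrightarrow e+1\longrightarrow i\longrightarrow j\longrightarrow 1 .$$
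The four transfer functions are $1,1,z_{ij},1$.
\end{proof}

Let $P$ be a system of type $\alpha$ with an output $\xi$. We take as input the first basis vector at the mark $1$, and we write $\lambda$ for the transfer function from $1$ to $1$. By Cramer's rule,
$$\lambda=\Delta_{P,\xi}/\Delta_P,$$
where $\Delta_{P,\xi}$ is obtained from $\Delta_P$ by replacing the first row at the mark $1$ with $\xi$.

\begin{prop}\label{realize}
Let $(P,\xi)$ be real, and let $u_1,\dots,u_s$ be real polynomials in the $z_{ij}$. There is a type $\rho\in\K$ with the following property. For every $m\ge1$ and every function
$$F=\sum_{a=1}^s g_a(\lambda)\,u_a ,$$
where the $g_a$ are real polynomials of degree at most $m$, there is a real system $Q$ of type $m\alpha+\rho$ such that, on $\M_\gamma\setminus\{\Delta_P=0\}$:
\begin{itemize}
\item $\Delta_Q$ is the product of $F$ and a nowhere vanishing regular function;
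\item every non-zero $\phi\in\ker A_Q(x)$ satisfies $\phi(x_1)\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
All inputs in this proof are at the mark $1$. Choose circuits $R_a$ with transfer functions $u_a$, and let $\rho$ be the sum of their types and of the type of $T_{S_0}$.

Start with $T_{S_0}$ and its input $b=1$. Attach $m$ copies of $P$, each driven by the output of the preceding system. On the response to $b$, the $m+1$ outputs take the values $1,\lambda,\dots,\lambda^m$ at $x_1$. Now attach each $R_a$, driven by the linear combination of these outputs whose value is $g_a(\lambda)$. We get a system $Q_0$ of type $m\alpha+\rho$, whose determinant vanishes only where $\Delta_P$ does. Let $\xi_0$ be the output of $T_{S_0}$ minus the sum of the outputs of the $R_a$. The transfer function of $(Q_0,b,\xi_0)$ is $1-F$.

Define $Q$ by replacing the map $\pi_1$ of $Q_0$ with $\pi_1-b\,\xi_0$. This changes $A_{Q_0}(x)$ by a matrix of rank at most one, so
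$$\Delta_Q=\Delta_{Q_0}\big(1-(1-F)\big)=\Delta_{Q_0}F .$$
If $\phi\in\ker A_Q(x)$ and $\phi(x_1)=0$, then $\phi\in\ker A_{Q_0}(x)=0$.
\end{proof}

\subsection{General transfer functions}
The next statement shows that general functions $\lambda$ have as large a degree as the complex count requires.

\begin{prop}\label{pencil}
Let $(P_1,\xi_1),\dots,(P_k,\xi_k)$ be general systems of type $\alpha$ with outputs, and let $\lambda_1,\dots,\lambda_k$ be their transfer functions. The rational map $(\lambda_1,\dots,\lambda_k):X\dashrightarrow\C^k$ is dominant, of degree at least $v$.
\end{prop}
\begin{proof}
Fix $x\in\overline X$. The zero set of the polynomial $P\mapsto\Delta_P(x)$ is the projection of $\Sigma_x$. By Lemma \ref{dimension}, this polynomial is non-zero and its zero set is irreducible. It is linear in each row, hence square-free, so it is an irreducible polynomial. It does not divide $\Delta_{P,\xi}(x)$, which is non-zero and does not involve the first row of $P$. Thus the equations $\Delta_P(x)=\Delta_{P,\xi}(x)=0$ have codimension $2$ in the space of pairs $(P,\xi)$.

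Let $x$ vary. Counting dimensions, we see that for general $(P_a,\xi_a)$ the common zeros of $\Delta_{P_1},\dots,\Delta_{P_k}$ on $\overline X$ all lie in $X$, and that no $\Delta_{P_a,\xi_a}$ vanishes at any of them. Now $\Delta_{P_a,\xi_a}$ is a derivative of $\Delta_{P_a}$ with respect to $P_a$. So, by generic smoothness, these common zeros are simple. The $\Delta_{P_a}$ are sections of $D$, hence there are exactly $v$ of them. At each one, the functions $1/\lambda_1,\dots,1/\lambda_k$ vanish and form local coordinates.
\end{proof}

\section{Asymptotically maximal configurations}\label{proof}

We fix $\theta\in[0,1]$ and a non-empty open set $\Omega\subset\R X$.

\begin{defn}
A finite subset of $X$ has weight at least $h$ if it contains at least $\theta h$ points of $\Omega$ and at least $(1-\theta)h$ non-real points. A finite set of solutions $(x,[\phi])$ of a real system has weight at least $h$ if it contains at least $\theta h$ real solutions with $x\in\Omega$ and at least $(1-\theta)h$ solutions with $x$ non-real.
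\end{defn}

\subsection{Hypersurfaces with many real intersection points}

\begin{prop}\label{hypersurfaces}
Let $\alpha$ be regular, $K\ge k$ and $0<\eta<1$. There are positive integers $m_1,\dots,m_K$ and real systems $Q_1,\dots,Q_K$ such that:
\begin{itemize}
\item $Q_q$ has type $m_q\alpha+\rho_q$, with $0\preceq\rho_q\preceq\eta m_q\alpha$;
\item for every $J\subset\{1,\dots,K\}$ with $|J|=k$, the determinants $\Delta_{Q_q}$, $q\in J$, have a set of simple common zeros on $X$ of weight at least $(1-\eta)v\prod_{q\in J}m_q$;
\item at these zeros, every non-zero $\phi\in\ker A_{Q_q}(x)$, $q\in J$, satisfies $\phi(x_1)\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
Choose general real pairs $(P_q,\xi_q)$, $1\le q\le K$, so that Proposition \ref{pencil} holds for any $k$ of their transfer functions $\lambda_q$. Remove the zeros of the $\Delta_{P_q}$ from $X$ and $\Omega$. The $\lambda_q$ are now regular, and $\Omega$ is still non-empty.

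We construct successively real functions $F_1,\dots,F_K$, where $F_q$ has the form considered in Proposition \ref{realize} with $\lambda=\lambda_q$ and $m=m_q$. The system $Q_q$ will be the one given by that proposition. For a set $J$ of indices already treated, let $Z_J\subset X$ be the common zero set of the $F_j$, $j\in J$, and put $m_J=\prod_{j\in J}m_j$. We maintain the following properties.
\begin{enumerate}
\item[(a)] If $|J|\le k$, the differentials $dF_j$, $j\in J$, are independent along $Z_J$. If $|J|<k$, then $Z_J$ is irreducible and meets $\Omega$.
\item[(b)] If $|J|<k$, and if $I\subset\{1,\dots,K\}\setminus J$ has $k-|J|$ elements, then the map $\lambda_I=(\lambda_i)_{i\in I}:Z_J\to\C^I$ is dominant of degree at least $v\,m_J$.
\item[(c)] If $|J|=k$, then $Z_J$ has weight at least $(1-\eta)v\,m_J$.
\end{enumerate}
They hold for $J=\emptyset$. Suppose that $F_1,\dots,F_{q-1}$ have been constructed, and write $\lambda=\lambda_q$. In the rest of the proof, $J$ denotes a subset of $\{1,\dots,q-1\}$.

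\vspace{1ex}
\emph{Step 1: choice of the space of functions.}
Let $\mathcal B$ be the set of curves $Z_J$ with $|J|=k-1$. By (a), they are irreducible and pairwise distinct. For $B=Z_J\in\mathcal B$, the degree $r_B$ of $\lambda|_B$ is at least $v\,m_J$ by (b).

The monomials in the $z_{ij}$ span the field $\C(B)$ over $\C(\lambda)$. Extract a basis, and multiply it by a real polynomial which vanishes on the other curves of $\mathcal B$ but not identically on $B$. We get real polynomials $u_{B,1},\dots,u_{B,r_B}$ which form a basis of $\C(B)$ over $\C(\lambda)$ and vanish on the other curves.

For each $J$ with $|J|\le k-2$, choose a point $o_J\in Z_J\cap\Omega$. Since $\dim Z_J\ge2$, we may take these points distinct and outside the closures of the curves of $\mathcal B$. Choose finitely many real polynomials which vanish on all these curves and whose linear combinations realize arbitrary $1$-jets at the points $o_J$.

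Let $u_1,\dots,u_s$ be the list of all these polynomials, together with $1$ and the coordinates $z_{ij}$. Proposition \ref{realize} attaches a type $\rho_q$ to this list. Only now do we choose $m=m_q$. Since $\alpha$ is interior to $\K$, we can take $m$ so large that $\rho_q\preceq\eta m\alpha$. If $\theta<1$, we also require $\eta(1-\theta)m\ge2$. Let $W$ be the span of the functions $\lambda^iu_a$ with $0\le i\le m$.

\vspace{1ex}
\emph{Step 2: interpolation.}
Let $B=Z_J\in\mathcal B$. The functions $\lambda^iu_{B,a}$, $0\le i\le m$, are linearly independent on $B$. They span a space $W_B$ of dimension $w+1$, where $w=(m+1)r_B-1\ge m\,r_B$.

Any $w$ general points of $B$ are simple zeros of an element of $W_B$, which is unique up to a scalar. Indeed, $w-1$ general points leave a pencil, and in characteristic zero the member of a pencil through a further general point vanishes simply there.

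Consider the $w$-tuples made of $\lfloor(1-\theta)w/2\rfloor$ pairs of non-real conjugate points of $B$ and of points of $B\cap\Omega$. They are Zariski dense in $B^w$, so we can choose a general one. Its weight is at least $(1-\eta)w\ge(1-\eta)v\,m_Jm$. The corresponding element $F_B\in W_B$ can be taken real, by uniqueness.

The sum of the $F_B$ restricts to $F_B$ on each curve $B$. Correct its $1$-jets at the points $o_J$ with the polynomials chosen in Step 1. We obtain a real function $F^0\in W$ which has the prescribed simple zeros on each $B$, and which vanishes at each $o_J$ with non-zero differential along $Z_J$. So every real $F_q\in W$ close to $F^0$ satisfies (c), and vanishes somewhere on $Z_J\cap\Omega$ whenever $|J|\le k-2$.

\vspace{1ex}
\emph{Step 3: genericity.}
It remains to check that the other requirements hold for a general $F_q\in W$. Since $W$ contains $1$ and the coordinates, it embeds each $Z_J$ in a projective space. The transversality and irreducibility in (a) thus follow from Bertini's theorems.

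For (b), let $|J|\le k-2$, and let $I$ be disjoint from $J\cup\{q\}$ with $|I|=k-1-|J|$. The map $(\lambda,\lambda_I)$ has degree at least $v\,m_J$ on $Z_J$. Choose a general $c\in\C^I$ and a general polynomial $g$ of degree $m$. For $F=g(\lambda)\in W$, the equations
$$F=0,\qquad\lambda_I=c$$
have at least $v\,m_Jm$ simple solutions on $Z_J$. The set of $F\in W$ with this property is constructible and open in the Euclidean topology. Being non-empty, it contains a general $F$. This gives (b) for $J\cup\{q\}$.

We take for $F_q$ a general real element of $W$ close to $F^0$, which completes the induction. The statement now follows from (a), (c) and Proposition \ref{realize}.
\end{proof}

\subsection{From hypersurfaces to solutions}
The integers $m_q$ may be of very different sizes. We compensate for this by taking many perturbed copies of the smaller systems.

\begin{prop}\label{assembly}
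Let $\alpha$ be regular and $\eps>0$. For every large enough integer $t$, there is a real system of type $t\alpha+\kappa$ having a set of non-degenerate solutions of weight at least $(1-\eps)v\,t^k/k!$. These solutions satisfy $\phi(x_1)\ne0$.
\end{prop}
\begin{proof}
Choose $K$ large and $\eta$ small, so that
\begin{equation}\label{choice}
\binom Kk\frac{1-\eta}{(1+\eta)^kK^k}>\frac{1-\eps}{k!},
\end{equation}
and take the systems $Q_q$ of Proposition \ref{hypersurfaces}. They do not depend on $t$. Put
$$\mu_q=\left\lfloor\frac{t}{(1+\eta)K\,m_q}\right\rfloor ,$$
and take $\mu_q$ independent small general real perturbations of each $Q_q$. We call these systems the \emph{blocks}. The sum of their types is $\preceq t\alpha$. By Lemma \ref{pad}, their direct sum with suitable elementary systems is a system $M_0$ of type $t\alpha$.

For any type in $\K$ and any $x\in X$, the polynomial $M\mapsto\Delta_M(x)$ is non-zero, again by Lemma \ref{pad}. Since the perturbations are general, no $k+1$ determinants of blocks have a common zero on $X$.

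Choose $J$ with $|J|=k$, and one perturbation of $Q_q$ for each $q\in J$. If the perturbations are small enough, the simple common zeros given by Proposition \ref{hypersurfaces} persist, and so do their weight and the condition on the kernels. Different choices give disjoint sets of points. Altogether we get a finite set $Z\subset X$ of weight at least
$$(1-\eta)\,v\sum_{|J|=k}\ \prod_{q\in J}\mu_qm_q .$$
By \eqref{choice}, this exceeds $(1-\eps)v\,t^k/k!$ for large $t$.

Let $x\in Z$, and let $M_1,\dots,M_k$ be the blocks whose determinants vanish at $x$. Since $d\Delta_{M_a}\ne0$ at $x$, the kernel of $A_{M_a}(x)$ is a line, spanned by some $\phi_a$. The $\phi_a$ form a basis of $\ker A_{M_0}(x)$. The vectors $\phi_a(x_1)$ are non-zero and lie in different summands, so they are independent. Let $M$ be obtained from $M_0$ by appending $k-1$ general real rows at the mark $1$. For every $x\in Z$, the kernel of $A_M(x)$ is then spanned by a vector
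$$\phi=\sum_a c_a\phi_a\qquad\text{with all }c_a\ne0 .$$
This is a solution of $M$ with $\phi(x_1)\ne0$, and it is real if $x$ is real.

Let $(\dot x,\dot\phi)$ satisfy the linearized equations at $(x,\phi)$. The equations of the block $M_a$ show that $c_a\,dA_{M_a}(\dot x)\phi_a$ lies in the image of $A_{M_a}(x)$. Since this matrix has corank one and $c_a\ne0$, this means that $d\Delta_{M_a}(\dot x)=0$. These $k$ differentials are independent, so $\dot x=0$. Then $\dot\phi\in\ker A_M(x)=\C\phi$, and the solution is non-degenerate.
\end{proof}

\subsection{Subspaces of large dimension and codimension}\label{large}

\begin{thm}\label{abstract}
Consider a sequence of types $\tau=(\nu;l_1,\dots,l_\gamma)$ of index $k-1$, such that $\nu\to\infty$ and $\tau/\nu$ tends to an interior point $\beta$ of $\K$. Let $\eps>0$. For all large $\nu$, there is a general real system of type $\tau$ whose set of solutions has weight at least $(1-\eps)N_X(\tau)$. Moreover $N_X(\tau)$ has order $\nu^k$.
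\end{thm}
\begin{proof}
Let $0<\eta<1$. Choose a regular type $\alpha$, with first entry $\nu_\alpha$, such that $\alpha/\nu_\alpha$ is so close to $\beta$ that
\begin{equation}\label{sandwich}
\beta-(1-\eta)\alpha/\nu_\alpha\quad\text{and}\quad(1+\eta)\alpha/\nu_\alpha-\beta\quad\text{are interior to }\K .
\end{equation}
Put $t_\pm=\lfloor(1\pm\eta)\nu/\nu_\alpha\rfloor$. For large $\nu$ we have
$$t_-\alpha+\kappa\preceq\tau\preceq t_+\alpha+\kappa .$$
Lemma \ref{pad} and Proposition \ref{complex} give $N_X(\tau)\le(1+o(1))v\,t_+^k/k!$. Proposition \ref{assembly} and Lemmas \ref{pad} and \ref{persist} give a general real system of type $\tau$ whose solutions have weight at least $(1-\eta)v\,t_-^k/k!$. The ratio of these two bounds tends to $(1-\eta)^{k+1}/(1+\eta)^k$, which exceeds $1-\eps$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $e=r+1$. Consider the tuples $(Z,x_1,\dots,x_\gamma)$, where $Z$ is a smooth point of $\HH$ and the $x_j$ are smooth points of $Z$. They form a smooth irreducible variety, in which the real tuples with $Z\in\mathcal U$ are Zariski dense. For a general tuple, the $x_j$ are in linearly general position. Since $\gamma$ points suffice, the quotient by $G$ of this open subset maps birationally onto its image in $\M_\gamma$.

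Let $X$ be a dense open subset of this quotient which is defined over $\R$ and embeds in $\M_\gamma$. It has positive dimension, since $x_\gamma$ can move while $Z$ and $x_1,\dots,x_{e+1}$ stay fixed. There is a non-empty open set $\Omega\subset\R X$ whose points come from real tuples with $Z\in\mathcal U$.

We have $k=\dim\HH+\gamma\dim Z_0-(e^2-1)$. So the condition on the $l_j$ says that $\tau=(n+1;l_1,\dots,l_\gamma)$ has index $k-1$. For large $n$ we have $l_j\ge r$, so a general subspace of codimension $l_j$ through a point of an $\HH$-variety meets its span nowhere else. The proof of Lemma \ref{curves} therefore applies. It identifies the solutions of a general system of type $\tau$ with the $\HH$-varieties meeting all the $P(\ker\pi_j)$.

If the theorem failed along a sequence with $n\to\infty$, then along a subsequence $\tau/(n+1)$ would converge to an interior point of $\K$. This contradicts Theorem \ref{abstract} with $\theta=1$.
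\end{proof}

\begin{proof}[Proof of Corollary \ref{genus}]
Since $d\ge2g+1$, line bundles of degree $d$ are non-special and very ample. So, for $n\ge d-g$, the smooth curves of degree $d$ and genus $g$ in $\CP^n$ form an irreducible family, whose general member spans a space of dimension $d-g$. By Kleiman's theorem, only such members meet generic subspaces $L_j$. Let $\HH$ be the smooth irreducible family of those curves which span $\CP^{d-g}$. Two distinct irreducible curves of degree $d$ have at most $d^2$ common points, so $\gamma$ points suffice. Apply Theorem \ref{general}, taking for $Z_0$ a real curve with $g+1$ real components, embedded by a real divisor of degree $d$.
\end{proof}

\subsection{Adding subspaces of small codimension}\label{small}
To prove Theorem \ref{main}, we must allow some of the ratios $l_j/n$ to tend to $0$. From now on $e=d+1$, the varieties $X$ are those of Example \ref{rnc}, and $\Omega$ is their whole real part. We show that a subspace of codimension $p=o(n)$ multiplies both the weight and, asymptotically, the complex count by $dp$.

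\begin{lem}\label{add}
There is a constant $C$, depending only on $d$, with the following property. Let $M$ be a real system with $\gamma$ marks and of index $\gamma-4$. Suppose that it has a set $Z$ of non-degenerate solutions of weight at least $h$, all with $\phi(x_1)\ne0$. Then for every $p\ge2$ there is a real system $M'$ with $\gamma+1$ marks and of index $\gamma-3$ such that:
\begin{itemize}
\item $M'$ has $p$ rows at the new mark, the entries $\nu,l_1,\dots,l_{e+1}$ of its type exceed those of $M$ by at most $Cp$, and the other entries are unchanged;
\item $M'$ has a set of non-degenerate solutions of weight at least $dph$, all with $\phi(x_1)\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
By Example \ref{elementary}, the chain $1\to e+1\to i$ has transfer function $1$ for each $i\le e$. Let it drive $T_{S_0}$ at the mark $i$. The last component of the response is then the $i$th coordinate form on $E$. The direct sum over $i$ is a circuit $R$, involving only the first $e+1$ marks, with an input at the mark $1$ whose response $\psi$ has the following property. Every real linear form $f$ on $E$ equals $\xi_f\circ\psi$, for a real output $\xi_f$ independent of $x$.

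Choose a real linear form $\xi$ on the space of $M$ such that $c_1=\xi(\phi(x_1))$ is non-zero on $Z$. Add to $M$, as direct summands, $p-1$ copies of the system with $V=\C$ and one row $\mathrm{id}_\C$ at each of the marks $2,\dots,e$. The kernel of this system consists of the multiples of the first coordinate form. We write $c_2,\dots,c_p$ for the values at $x_1$ of these $p-1$ components, and we put $c_0=c_1+\dots+c_p$.

Attach copies $R_0,\dots,R_p$ of $R$, where $R_a$ is driven by the linear form whose value is $c_a$. Given real forms $f_0,\dots,f_p$ on $E$ and a real number $\delta$, take as $a$th row at the new mark the sum of $\xi_{f_a}$ on $R_a$ and $\delta\xi_{f_0}$ on $R_0$, for $1\le a\le p$. This defines $M'$, and its type is as stated.

Let $(x,[\phi])\in Z$, and let $\Gamma_x$ be the rational normal curve through $x$. By \eqref{drive}, the remaining equations of $M'$, in the unknowns $c_a$ and the new marked point $y\in\Gamma_x$, are
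\begin{equation}\label{new}
c_af_a(y)+\delta\,c_0f_0(y)=0,\qquad 1\le a\le p .
\end{equation}
The first coordinate form vanishes on $\Gamma_x$ at the $d$ distinct points $x_2,\dots,x_e$. Take for $f_0,\dots,f_p$ general real forms close to it. On each of the finitely many curves $\Gamma_x$, each $f_a$ then has $d$ simple zeros. All these zeros are distinct from each other and from the marked points, and they are real if $x$ is real.

For $\delta=0$, equations \eqref{new} have $dp$ simple solutions in $\CP^{p-1}\times\Gamma_x$: exactly one $c_a$, $1\le a\le p$, is non-zero, and $f_a(y)=0$. These solutions persist for small $\delta\ne0$, and they are real if $x$ is. They satisfy $c_0f_0(y)\ne0$, so \eqref{new} gives $c_1\ne0$. Hence they define $dp$ solutions of $M'$ above $(x,[\phi])$.

These solutions are non-degenerate because the equations are triangular in the chart $c_1=1$. Those of $M$ determine $(x,\phi)$ to first order. Those of the added systems express the other components as regular functions of $x$ and the $c_a$. Finally, \eqref{new} determines $c_2,\dots,c_p$ and $y$ to first order.
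\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=n+1$ and $\tau=(\nu;l_1,\dots,l_\gamma)$. By Lemma \ref{curves}, it is enough to find a general real system of type $\tau$ whose solutions have weight at least $h$, with $h>0$ and $h\ge(1-\eps)N_{X_\gamma}(\tau)$.

Suppose that this is impossible along a sequence with $n\to\infty$. Passing to a subsequence, we may assume that $l_j/\nu\to\beta_j$ for all $j$. Let $\gamma_0$ be the number of non-zero $\beta_j$. By hypothesis $\gamma_0\ge d+3$, and $\beta=(1;\beta_1,\dots,\beta_{\gamma_0})$ is interior to the cone $\K$ for $\gamma_0$ marks. Write $p_1,\dots,p_s$ for the other codimensions, which are $o(\nu)$. Put
$$k_0=\gamma_0-3,\qquad\Pi=\prod_{a=1}^s(dp_a).$$
Given a small $\eta>0$, choose a regular type $\alpha$ with $\gamma_0$ marks satisfying \eqref{sandwich}. Define $t_\pm$ as in section \ref{large}, and let $v=v(\alpha)$ be computed on $X_{\gamma_0}$.

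\vspace{1ex}
\emph{The real configuration.}
Apply Proposition \ref{assembly} to $X_{\gamma_0}$ and $t_-$, and then apply Lemma \ref{add} with $p=p_1,\dots,p_s$. The type $\tau_-$ of the resulting system has the same index and the same last $s$ entries as $\tau$. Its other entries are those of $t_-\alpha$, up to $o(\nu)$. So $\tau_-\preceq\tau$ for large $\nu$, by \eqref{sandwich}. Lemmas \ref{pad} and \ref{persist} give a general real system of type $\tau$ whose solutions have weight at least
\begin{equation}\label{lower}
(1-\eta)\,\Pi\,v\,t_-^{k_0}/k_0! .
\end{equation}

\vspace{1ex}
\emph{The complex count.}
Let $\tau_+$ be obtained from $t_+\alpha$ by appending the entries $p_1,\dots,p_s$ and adding $\gamma-4-\sum p_a$ to the entry of the mark $1$. It has index $\gamma-4$, and $\tau\preceq\tau_+$ for large $\nu$.

On $U_\alpha$, the stability inequalities for $t_+\alpha$ hold with a margin of at least $t_+$. Since $\sum p_a=o(t_+)$, all points of $U_\alpha\times P(E)^s$ are $\tau_+$-stable for large $\nu$. This set is a principal $G$-bundle over a projective variety, namely a fiber product of projective bundles over $U_\alpha/G$. Put $y_a=c_1(\mathcal L_{\gamma_0+a})$. Lemma \ref{porteous} gives
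$$N_{X_\gamma}(\tau_+)=\sum_{i_1,\dots,i_s\ge0}\ \prod_a\binom{p_a}{i_a}\int_{\overline X_\gamma}y_1^{i_1}\cdots y_s^{i_s}\,c_\alpha^{\,t_+}.$$
Only the terms with $\sum i_a\le\gamma-3$ can be non-zero.

If some $i_a=0$, the integrand is pulled back by the map forgetting the point $x_{\gamma_0+a}$. This map lowers the dimension of $\overline X_\gamma$, so the term vanishes. The class $y_1\cdots y_s$ has degree $d^s$ on the general fiber $\Gamma_x^s$ of $\overline X_\gamma\to\overline X_{\gamma_0}$. So the term with all $i_a=1$ equals
$$\Pi\int_{\overline X_{\gamma_0}}c_\alpha^{\,t_+}=(1+o(1))\,\Pi\,v\,t_+^{k_0}/k_0! .$$
In any other term, $b=\sum(i_a-1)$ is positive, and the integral is a fixed polynomial in $t_+$ of degree at most $k_0-b$. Such a term is $O\big(\Pi\,(\max p_a)^b\,t_+^{k_0-b}\big)=o\big(\Pi\,t_+^{k_0}\big)$. By Lemma \ref{pad},
\begin{equation}\label{upper}
N_{X_\gamma}(\tau)\le(1+o(1))\,\Pi\,v\,t_+^{k_0}/k_0! .
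\end{equation}

The ratio of \eqref{lower} to the right-hand side of \eqref{upper} tends to $(1-\eta)^{k_0+1}/(1+\eta)^{k_0}$. This exceeds $1-\eps$ for small $\eta$, which is a contradiction.
\end{proof}

\small
\begin{thebibliography}{MTV09}

\bibitem[Ber08]{Ber} B. Bertrand, \emph{Real Zeuthen numbers for two lines}, Int. Math. Res. Not. (2008), arXiv:0710.1095.

\bibitem[Bra26]{Bra} T. Brazelton, \emph{Lines on real quintic threefolds}, arXiv:2612.35222.

\bibitem[BM07]{BM} E. Brugall\'e and G. Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris 345 (2007).

\bibitem[BP13]{BP} E. Brugall\'e and N. Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. 15 (2013), arXiv:1102.1834.

\bibitem[DK00]{DK} A. Degtyarev and V. Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55 (2000).

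\bibitem[Dol03]{Dol} I. Dolgachev, \emph{Lectures on invariant theory}, Cambridge University Press, 2003.

\bibitem[Ful84]{F1} W. Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conf. Ser. in Math. 54, 1984.

\bibitem[Ful98]{F2} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gia13]{Gia} N. Giansiracusa, \emph{Conformal blocks and rational normal curves}, J. Algebraic Geom. 22 (2013), arXiv:1012.4835.

\bibitem[IKS04]{IKS} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov--Witten invariants}, Russian Math. Surveys 59 (2004).

\bibitem[Kal63]{Kal} R. E. Kalman, \emph{Mathematical description of linear dynamical systems}, J. SIAM Control 1 (1963).

\bibitem[Kle74]{Kle} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[Kol15]{Kol} J. Koll\'ar, \emph{Examples of vanishing Gromov--Witten--Welschinger invariants}, J. Math. Sci. Univ. Tokyo 22 (2015).

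\bibitem[MTV09]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. 170 (2009).

\bibitem[RTV97]{RTV} F. Ronga, A. Tognoli and T. Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem[Sch00]{Sche} C. Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Sch91]{Scho} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991).

\bibitem[Sot97a]{S1} F. Sottile, \emph{Enumerative geometry for the real Grassmannian of lines in projective space}, Duke Math. J. 87 (1997).

\bibitem[Sot97b]{S2} F. Sottile, \emph{Enumerative geometry for real varieties}, Proc. Sympos. Pure Math. 62 (1997), arXiv:alg-geom/9609007.

\bibitem[Sot00]{S3} F. Sottile, \emph{Real rational curves in Grassmannians}, J. Amer. Math. Soc. 13 (2000).

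\bibitem[Vak06]{Vak} R. Vakil, \emph{Schubert induction}, Ann. of Math. 164 (2006).

\bibitem[Val79]{Val} L. Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing, 1979.

\bibitem[Wel05]{Wel} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).

\end{thebibliography}

\end{document}
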